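\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hM}{\widehat{\M}}
\newcommand{\ga}{\gamma}
\newcommand{\Au}{\widetilde{\mathcal{A}}^u}
\newcommand{\Bo}{\widetilde{\mathcal{B}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the extension theorem for Carleman-Roumieu
ultraholomorphic classes in sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jim\'enez-Garrido,
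Miguel-Cantero, Sanz and Schindl that links Thilliez's index, optimal flat
functions and right inverses of the asymptotic Borel map. The flat function is
an infinite product, the right inverse is built one monomial at a time, and the
bound on the opening comes from a lacunary series. The proof does not need the
original hypothesis of derivation closedness, and it also shows that
surjectivity fails at the critical opening.
\par\medskip
\noindent Key words: ultraholomorphic classes, optimal flat functions,
Borel map, extension operators.
\par\medskip
\noindent 2020 MSC: Primary 47A57; secondary 30E05, 46E10.
\end{abstract}

\section{Introduction}

By a theorem of J.~F.~Ritt~\cite{Ritt}, every formal power series is the
asymptotic expansion of a holomorphic function in any given sector. When the
coefficients and the remainders must be controlled by a weight sequence $\M$,
the opening $\pi\ga$ of the sector matters. The Gevrey case is
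classical~\cite{Ramis}. Following work of J.~Schmets and M.~Valdivia~\cite{SV},
V.~Thilliez~\cite{Thilliez} introduced an index $\ga(\M)$ and obtained extension
operators for $\ga<\ga(\M)$ and strongly regular $\M$, using flat functions with
sharp two-sided bounds. A.~Lastra, S.~Malek and J.~Sanz~\cite{LMS} reproved this
by taking such functions as kernels of truncated Laplace transforms. For
derivation closed sequences, J.~Jim\'enez-Garrido, J.~Sanz and
G.~Schindl~\cite{JSSinj,JSSreg} showed that the Borel map is surjective if
$\ga<\ga(\M)$ and is not if $\ga>\ga(\M)$. Their arguments combine Borel and
Laplace transforms with results of A.~Debrouwere~\cite{Deb},
H.-J.~Petzsche~\cite{Pet}, and Schmets and Valdivia.

The main theorem of J.~Jim\'enez-Garrido, I.~Miguel-Cantero, J.~Sanz and
G.~Schindl~\cite[Th.~3.12]{JMSS} makes the surjectivity constructive. Its proof
has three substantial parts. Optimal flat functions are obtained from the
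harmonic extension of the function associated with $\M$, through a condition of
M.~Langenbruch and the theory of O-regular variation. Next, the moments of the
resulting kernel are shown to be equivalent to $\M$, by derivation closedness,
so that the method of~\cite{LMS} applies. Finally, the necessity of
$\ga\le\ga(\M)$ is quoted from~\cite{JSSreg}.

Our aim is to replace each part with a short direct argument. First, we show
that
\[
G(z)=\prod_{k=0}^\infty\big(1+(m_kz)^{-1/\ga}\big)^{-\ga},
\qquad m_k=M_{k+1}/M_k,
\]
is an optimal flat function, by estimating each factor. It is a ramified
reciprocal of the canonical product $\prod_k(1+w/m_k)$, a classical tool in the
theory of ultradistributions; see H.~Komatsu~\cite[Sect.~4]{Komatsu}.

Secondly, we extend each monomial and add up the results, as Ritt did. The sum is
a truncated Laplace transform of the kind used in~\cite{Ramis,LMS,JMSS}, with
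the index of the moments shifted by one with respect to~\cite{JMSS}. The shift is
not new: as we recall it, the authors of~\cite{JMSS} later used it to weaken
derivation closedness to a ``shifted moments'' condition,
$\log(m_{p+1}/m_p)\le CH^p$ (see~\cite{MC}; we have not rechecked this statement,
and do not use it). What we add is that the term-by-term estimate needs no upper
bound for the moments, and hence no condition of this kind.

Thirdly, for $\ga\ge\ga(\M)$ we exhibit a lacunary series outside the range of
the Borel map. The only tool is the Poisson inequality for bounded holomorphic
functions, which has a long history in questions of quasianalyticity and
extension~\cite{Mandelbrojt,MT}.

As a by-product, the theorem holds for every weight sequence, and the case
$\ga=\ga(\M)$, left open in~\cite{JMSS}, is decided. We are not aware of an
earlier proof of either fact in this generality.

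Section~\ref{sec.prelim} contains the definitions and two known elementary
facts, with their proofs. Section~\ref{sec.main} presents the three arguments and
deduces Theorem~\ref{th.main} from them. Only textbook complex analysis is used
without proof.

\section{Preliminaries}\label{sec.prelim}

\subsection{Weight sequences and the index $\ga(\M)$}

Let $\N_0=\{0,1,2,\dots\}$. Throughout, $\M=(M_p)_{p\in\N_0}$ is a
\emph{weight sequence}: its terms are positive, $M_0=1$, and the quotients
$m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. We write
$\hM=(p!M_p)_{p\in\N_0}$. Derivation closedness, which we never assume, means
that $m_p\le D^{p+1}$ for some $D>0$ and all $p$.

Since $M_pt^p=\prod_{k<p}(m_kt)$ and the factors are nondecreasing, we have
\begin{equation}\label{eq.h}
h_\M(t):=\inf_{p\in\N_0}M_pt^p=\prod_{k=0}^\infty\min\{1,m_kt\},\qquad t>0.
\end{equation}
So $h_\M$ is positive and nondecreasing, and $h_\M(t)=M_pt^p$ at $t=1/m_p$.

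A sequence $(c_p)$ is \emph{almost increasing} if $c_p\le ac_k$ for some $a>0$
and all $k\ge p$. Thilliez's index is
\[
\ga(\M)=\sup\{\beta>0:(m_p/(p+1)^\beta)_{p\in\N_0}
\text{ is almost increasing}\}\in[0,\infty],
\]
where $\sup\emptyset=0$. The following reformulation is known
(see~\cite{Pet,JSSind}).

\begin{lemma}\label{lem.index}
Let $\ga>0$ and $\sigma_p:=\sum_{k\ge p}(m_p/m_k)^{1/\ga}$. Then $\ga<\ga(\M)$
if and only if there is $C\ge1$ such that $\sigma_p\le C(p+1)$ for all
$p\in\N_0$.
\end{lemma}

\begin{proof}
If $\ga<\ga(\M)$, there are $r>1$ and $a>0$ with
$(m_p/m_k)^{1/\ga}\le a((p+1)/(k+1))^r$ for $k\ge p$. Summing gives
$\sigma_p\le a+a(p+1)/(r-1)$.

Conversely, put $\varepsilon=1/C$ and $R_p=\sum_{k\ge p}m_k^{-1/\ga}$. Then
\[
R_{p+1}=R_p-m_p^{-1/\ga}\le\Big(1-\frac{\varepsilon}{p+1}\Big)R_p
\le\Big(\frac{p+1}{p+2}\Big)^{\varepsilon}R_p,
\]
so $(p+1)^\varepsilon R_p$ is nonincreasing. For $k\ge2p$ and
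$j=\lfloor k/2\rfloor$ we have $R_j\ge(k-j+1)m_k^{-1/\ga}$, whence
\[
\Big(\frac{k+1}2\Big)^{1+\varepsilon}m_k^{-1/\ga}\le(j+1)^\varepsilon R_j
\le(p+1)^\varepsilon R_p\le C(p+1)^{1+\varepsilon}m_p^{-1/\ga}.
\]
For $p\le k<2p$ the inequality between the outer terms is trivial. Thus
$\ga(\M)\ge(1+\varepsilon)\ga$.
\end{proof}

\subsection{Ultraholomorphic classes and the Borel map}

For $\ga>0$, let $S_\ga$ be the sector $|\arg z|<\pi\ga/2$ in the Riemann surface
of the logarithm. Given $A>0$, the space $\C[[z]]_{\M,A}$ consists of the formal
series $\widehat f=\sum_pa_pz^p$ with
\[
|\widehat f|_A:=\sup_{p\in\N_0}\frac{|a_p|}{A^pM_p}<\infty.
\]
The space $\Au_{\M,A}(S_\ga)$ consists of the holomorphic functions $f$ in
$S_\ga$ such that
\[
\|f\|_A:=\sup_{z\in S_\ga,\ n\in\N_0}
\frac{|f(z)-\sum_{p<n}a_pz^p|}{A^nM_n|z|^n}<\infty
\]
for some series $\Bo f=\sum_pa_pz^p$. This series is unique and lies in
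$\C[[z]]_{\M,A}$, and $\Bo$ is the \emph{asymptotic Borel map}. The unions of
these spaces over $A>0$ are denoted by $\C[[z]]_{\{\M\}}$ and
$\Au_{\{\M\}}(S_\ga)$.

The \emph{Carleman-Roumieu class} $\mathcal{A}_{\{\hM\}}(S_\ga)$ consists of the
holomorphic $f$ satisfying $|f^{(n)}|\le CA^nn!M_n$ in $S_\ga$, for some $C,A>0$
and all $n$. One has the standard inclusions
\begin{equation}\label{eq.incl}
\Au_{\{\M\}}(S_\ga)\big|_{S_\delta}\subset\mathcal{A}_{\{\hM\}}(S_\delta)
\subset\Au_{\{\M\}}(S_\delta),\qquad 0<\delta<\ga.
\end{equation}
The second is Taylor's formula at the vertex, where each derivative has a limit
because the next one is bounded. For the first, choose $\varepsilon\in(0,1)$ so
that the closed disc of center $z$ and radius $\varepsilon|z|$ lies in $S_\ga$
for every $z\in S_\delta$. Cauchy's estimate for the remainder of order $n$ gives
$|f^{(n)}(z)|\le\|f\|_A(1+1/\varepsilon)^nA^nn!M_n$.

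Finally, $\widetilde S^u_{\{\M\}}$ and $S_{\{\hM\}}$ are the sets of $\ga>0$ for
which $\Bo$ maps $\Au_{\{\M\}}(S_\ga)$, respectively
$\mathcal{A}_{\{\hM\}}(S_\ga)$, onto $\C[[z]]_{\{\M\}}$. By restriction, each of
them contains $(0,\ga]$ if it contains $\ga$.

\section{Optimal flat functions and the range of the Borel map}\label{sec.main}

\subsection{Construction of an optimal flat function}

\begin{defi}[\cite{JMSS}]
A holomorphic function $G$ in $S_\ga$ is an \emph{optimal $\{\M\}$-flat function}
if, for some $K_1,K_2,K_3,K_4>0$,
\[
G(x)\ge K_1h_\M(K_2x)\quad(x>0),\qquad
|G(z)|\le K_3h_\M(K_4|z|)\quad(z\in S_\ga).
\]
\end{defi}

The upper bound says that $G\in\Au_{\{\M\}}(S_\ga)$ and $\Bo G=0$. Since $h_\M$
is nondecreasing, after replacing $G(z)$ with $G(z/K_4)/K_3$ we may write both
bounds with a single constant $K\ge1$:
\begin{equation}\label{eq.opt}
|G(z)|\le h_\M(|z|)\le K\,G(K|z|),\qquad z\in S_\ga.
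\end{equation}

\begin{prop}\label{prop.flat}
If $0<\ga<\ga(\M)$, then
$G(z)=\prod_{k\ge0}\big(1+(m_kz)^{-1/\ga}\big)^{-\ga}$ is an optimal
$\{\M\}$-flat function in $S_\ga$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.index}, $\sigma_p\le C(p+1)$ for all $p$. For $z\in S_\ga$ the
numbers $w_k=(m_kz)^{-1/\ga}$ have positive real part, and $\sum_k|w_k|$
converges locally uniformly. So the product, with the principal value of each
$(1+w_k)^{-\ga}$, is holomorphic. Since $|1+w_k|\ge\max\{1,|w_k|\}$,
formula~\eqref{eq.h} gives $|G(z)|\le h_\M(|z|)$.

Now let $z=x>0$, and let $p$ be the least index with $m_px\ge1$. For $k<p$ we
have $1+w_k\le2w_k$. For $k\ge p$ we have
$\log(1+w_k)\le w_k\le(m_p/m_k)^{1/\ga}$. Hence, with $K=(2e^C)^\ga$,
\[
G(x)\ge2^{-\ga p}M_px^p\,e^{-\ga\sigma_p}\ge K^{-1}M_p(x/K)^p
\ge K^{-1}h_\M(x/K).\qedhere
\]
\end{proof}

\subsection{Construction of extension operators}

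We write $\one_{p<n}$ for the number which is $1$ if $p<n$ and $0$ otherwise,
and likewise for other conditions.

\begin{prop}\label{prop.ext}
Let $G$ be holomorphic in $S_\ga$ and satisfy~\eqref{eq.opt}, and put $c=4K^2$.
For every $A>0$, the Borel map has a linear right inverse
$T_{\M,A}\colon\C[[z]]_{\M,A}\to\Au_{\M,cA}(S_\ga)$ of norm at most $2$.
\end{prop}

\begin{proof}
Put $\varphi_0=1$ and, for $p\ge1$,
\[
\mu_p=\int_0^\infty G(t)\frac{dt}{t^{p+1}}>0,\qquad
\varphi_p(z)=\frac1{\mu_p}\int_1^\infty G(tz)\frac{dt}{t^{p+1}}.
\]
The bounds $|G(tz)|\le M_nt^n|z|^n$, $n\in\N_0$, show that these integrals
converge and that $\varphi_p$ is holomorphic in $S_\ga$. Moreover,
\begin{equation}\label{eq.mellin}
\int_0^\infty G(tz)\frac{dt}{t^{p+1}}=\mu_pz^p,\qquad z\in S_\ga,
\end{equation}
because both sides are holomorphic and agree for $z>0$. For $x=1/m_p$ and
$t\ge1$, \eqref{eq.opt} gives $KG(tKx)\ge h_\M(x)=M_px^p$. So~\eqref{eq.mellin}
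at $z=Kx$ yields $K\mu_p(Kx)^p\ge M_px^p/p$, that is,
\begin{equation}\label{eq.mu}
M_p/\mu_p\le pK^{p+1}\le(2K^2)^p.
\end{equation}

We claim that
\begin{equation}\label{eq.key}
M_p\,\big|\varphi_p(z)-\one_{p<n}\,z^p\big|\le(2K^2)^pM_n|z|^n,
\qquad p,n\in\N_0,\ z\in S_\ga.
\end{equation}
This is clear for $p=0$. For $p\ge1$, \eqref{eq.opt} and~\eqref{eq.mellin} give
\begin{align*}
\mu_p|\varphi_p(z)|&\le M_n|z|^n\int_1^\infty t^{n-p-1}\,dt\le M_n|z|^n
&&\text{if }n<p,\\
\mu_p|\varphi_p(z)-z^p|&\le M_n|z|^n\int_0^1t^{n-p-1}\,dt\le M_n|z|^n
&&\text{if }n>p,
\end{align*}
and~\eqref{eq.mu} settles these two cases. The case $n=p$ follows from
\begin{equation}\label{eq.diag}
|\varphi_p(z)|\le\frac K{\mu_p}\int_0^\infty G(tK|z|)\frac{dt}{t^{p+1}}
=K^{p+1}|z|^p.
\end{equation}

Given $\widehat f=\sum_pa_pz^p\in\C[[z]]_{\M,A}$, set $B=cA$ and
\[
T_{\M,A}\widehat f\,(z)=\sum_{p=0}^\infty a_pB^{-p}\varphi_p(Bz).
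\]
Applying~\eqref{eq.key} at the point $Bz$ to each term, we obtain for every
$n\in\N_0$
\[
\Big|T_{\M,A}\widehat f\,(z)-\sum_{p<n}a_pz^p\Big|
\le|\widehat f|_A\sum_{p=0}^\infty\Big(\frac{2K^2A}{B}\Big)^pB^nM_n|z|^n
=2|\widehat f|_A\,B^nM_n|z|^n.
\]
For $n=0$ these termwise bounds show that the series converges uniformly in
$S_\ga$, so its sum is holomorphic. Thus $\Bo T_{\M,A}\widehat f=\widehat f$ and
$\|T_{\M,A}\widehat f\|_{cA}\le2|\widehat f|_A$.
\end{proof}

\begin{rema}
The substitution $u=1/(tB)$ displays the operator as a truncated Laplace
transform,
\[
T_{\M,A}\widehat f\,(z)=a_0+\int_0^{1/B}G(z/u)
\sum_{p\ge1}\frac{a_p}{\mu_p}u^p\,\frac{du}u.
\]
In~\cite{JMSS} the coefficient $a_p$ is divided by $\mu_{p+1}$, and derivation
closedness serves to bound that moment from above. Here a complete moment enters
the remainder estimates only in~\eqref{eq.diag}, where it cancels.
\end{rema}

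\subsection{Surjectivity of the Borel map for weight sequences}

We shall use the Poisson inequality~\cite[Ch.~II, Sect.~4]{Garnett}: if $v$ is
bounded and holomorphic for $\Re w>0$, and $v(it)$ denotes its boundary values,
which exist almost everywhere, then
\begin{equation}\label{eq.poisson}
\log|v(1)|\le\frac1\pi\int_{-\infty}^\infty\frac{\log|v(it)|}{1+t^2}\,dt.
\end{equation}

\begin{prop}\label{prop.nec}
If $\ga>0$ and $\ga\ge\ga(\M)$, then
$\Bo\colon\Au_{\{\M\}}(S_\ga)\to\C[[z]]_{\{\M\}}$ is not surjective.
\end{prop}

\begin{proof}
The sums $\sigma_p$ are either all finite or all infinite, so
Lemma~\ref{lem.index} gives $\limsup_p\sigma_p/p=\infty$. Choose positive
integers $p_1,p_2,\dots$ with $\sigma_{p_j}>jp_j$, taking each $p_{j+1}>2p_j$ so
large that
\begin{equation}\label{eq.gaps}
\sum_{p_j\le k<p_{j+1}}(m_{p_j}/m_k)^{1/\ga}>jp_j.
\end{equation}
Suppose that $\widehat f=\sum_jM_{2p_j}z^{2p_j}\in\C[[z]]_{\M,1}$ equals $\Bo f$
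for some $f\in\Au_{\M,A}(S_\ga)$. Enlarging $A$, we may assume that $A\ge1$ and
$\|f\|_A\le A$. Fix $j$, write $p=p_j$ and $q=p_{j+1}$, and put
\[
u(z)=\frac{f(z)-\sum_{i\le j}M_{2p_i}z^{2p_i}}{M_{2p}z^{2p}}.
\]
Since $2p$ is the only exponent of $\widehat f$ in $[p,q]$, we have
\[
|u(z)+\one_{n\le2p}|\le A^{n+1}\frac{M_n}{M_{2p}}|z|^{n-2p},
\qquad p\le n\le q,\ z\in S_\ga.
\]
Take $n=p$ and $x=2A^2/m_p$. Then $|u(x)+1|\le(A^2/(m_px))^p\le1/2$, so
$|u(x)|\ge1/2$. Taking instead the best $n\in[2p,q]$, as in~\eqref{eq.h}, we get
\[
|u(z)|\le2A^{2p+1}\prod_{2p\le k<q}\min\{1,Am_k|z|\},\qquad z\in S_\ga.
\]
Hence the function $v(w)=u(xw^\ga)$, $\Re w>0$, satisfies $|v(1)|\ge1/2$ and
\[
|v(w)|\le2A^{2p+1}\prod_{2p\le k<q}\min\{1,|w|/\tau_k\}^\ga,
\qquad\text{where }\tau_k=\Big(\frac{m_p}{2A^3m_k}\Big)^{1/\ga}\le1.
\]
From~\eqref{eq.poisson} and $\int_0^\tau\log(\tau/t)\,dt=\tau$ we deduce that
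\[
\log(4A^{2p+1})\ge\frac{2\ga}\pi\sum_{2p\le k<q}\int_0^{\tau_k}
\frac{\log(\tau_k/t)}{1+t^2}\,dt\ge\frac\ga\pi\sum_{2p\le k<q}\tau_k.
\]
The left-hand side is at most $p\log(4A^3)$. So
$\sum_{2p\le k<q}(m_p/m_k)^{1/\ga}\le Dp$, where $D$ depends only on $A$ and
$\ga$. The other $p$ terms in~\eqref{eq.gaps} are at most $1$ each. Thus $j<D+1$
for every $j$, which is absurd.
\end{proof}

We now reach the main result. In~\cite[Th.~3.12]{JMSS} it is asserted that each
of the six statements below implies the following one, provided that $\M$ is
derivation closed and $\ga(\M)>0$.

\begin{theo}\label{th.main}
Let $\M$ be a weight sequence and $\ga>0$. Consider the statements:
\begin{itemize}
\item[(i)] $\ga<\ga(\M)$.
\item[(ii)] The class $\Au_{\{\M\}}(S_\ga)$ contains an optimal $\{\M\}$-flat
function.
\item[(iii)] For some $c>0$ and every $A>0$, there is a continuous linear map
$T_{\M,A}\colon\C[[z]]_{\M,A}\to\Au_{\M,cA}(S_\ga)$ with
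$\Bo\circ T_{\M,A}=\mathrm{id}$.
\item[(iv)] $\Bo$ maps $\Au_{\{\M\}}(S_\ga)$ onto $\C[[z]]_{\{\M\}}$, that is,
$(0,\ga]\subset\widetilde S^u_{\{\M\}}$.
\item[(v)] $(0,\ga)\subset S_{\{\hM\}}$.
\item[(vi)] $\ga\le\ga(\M)$.
\end{itemize}
Then
$(i)\Leftrightarrow(ii)\Leftrightarrow(iii)\Leftrightarrow(iv)
\Rightarrow(v)\Rightarrow(vi)$.
\end{theo}

\begin{proof}
Propositions~\ref{prop.flat}, \ref{prop.ext} and~\ref{prop.nec} give
$(i)\Rightarrow(ii)$, $(ii)\Rightarrow(iii)$ and $(iv)\Rightarrow(i)$,
respectively, and $(iii)\Rightarrow(iv)$ is obvious. The first inclusion
in~\eqref{eq.incl} gives $(iv)\Rightarrow(v)$. If $(v)$ holds, the second
inclusion shows that $(iv)$ holds for every $\delta\in(0,\ga)$ in place of $\ga$.
Hence $\delta<\ga(\M)$ for all such $\delta$, and $(vi)$ follows.
\end{proof}

The equivalence of $(i)$ and $(iv)$, together with~\eqref{eq.incl}, determines
both surjectivity intervals.

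\begin{coro}
For every weight sequence $\M$ one has
$S_{\{\hM\}}=\widetilde S^u_{\{\M\}}=(0,\ga(\M))$.
\end{coro}

\begin{thebibliography}{99}

\bibitem{Deb} A.~Debrouwere, Solution to the Stieltjes moment problem in
Gelfand-Shilov spaces, Studia Math. 254 (2020), 295--323.

\bibitem{Garnett} J.~B.~Garnett, Bounded analytic functions, Academic Press,
New York, 1981.

\bibitem{JMSS} J.~Jim\'enez-Garrido, I.~Miguel-Cantero, J.~Sanz, G.~Schindl,
Optimal flat functions in Carleman-Roumieu ultraholomorphic classes in sectors,
Results Math. 78 (2023), art.~98. Numbering as in arXiv:2205.07605.

\bibitem{JSSinj} J.~Jim\'enez-Garrido, J.~Sanz, G.~Schindl, Injectivity and
surjectivity of the asymptotic Borel map in Carleman ultraholomorphic classes,
J. Math. Anal. Appl. 469 (2019), 136--168.

\bibitem{JSSind} J.~Jim\'enez-Garrido, J.~Sanz, G.~Schindl, Indices of O-regular
variation for weight functions and weight sequences, RACSAM 113 (2019),
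3659--3697.

\bibitem{JSSreg} J.~Jim\'enez-Garrido, J.~Sanz, G.~Schindl, Surjectivity of the
asymptotic Borel map in Carleman-Roumieu ultraholomorphic classes defined by
regular sequences, RACSAM 115 (2021), art.~181.

\bibitem{Komatsu} H.~Komatsu, Ultradistributions, I. Structure theorems and a
characterization, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 25--105.

\bibitem{LMS} A.~Lastra, S.~Malek, J.~Sanz, Continuous right inverses for the
asymptotic Borel map in ultraholomorphic classes via a Laplace-type transform,
J. Math. Anal. Appl. 396 (2012), 724--740.

\bibitem{Mandelbrojt} S.~Mandelbrojt, S\'eries adh\'erentes, r\'egularisation des
suites, applications, Gauthier-Villars, Paris, 1952.

\bibitem{MT} R.~Meise, B.~A.~Taylor, Whitney's extension theorem for
ultradifferentiable functions of Beurling type, Ark. Mat. 26 (1988), 265--287.

\bibitem{MC} I.~Miguel-Cantero, Stability properties and Borel-Ritt theorems in
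ultraholomorphic classes. An application to a generalized moment problem, PhD
thesis, Universidad de Valladolid,
\url{https://uvadoc.uva.es/handle/10324/75750}.

\bibitem{Pet} H.-J.~Petzsche, On E.~Borel's theorem, Math. Ann. 282 (1988),
299--313.

\bibitem{Ramis} J.-P.~Ramis, D\'evissage Gevrey, Ast\'erisque 59--60 (1978),
173--204.

\bibitem{Ritt} J.~F.~Ritt, On the derivatives of a function at a point, Ann. of
Math. 18 (1916), 18--23.

\bibitem{SV} J.~Schmets, M.~Valdivia, Extension maps in ultradifferentiable and
ultraholomorphic function spaces, Studia Math. 143 (2000), 221--250.

\bibitem{Thilliez} V.~Thilliez, Division by flat ultradifferentiable functions
and sectorial extensions, Results Math. 44 (2003), 169--188.

\end{thebibliography}

\end{document}
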